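\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\bdd}{\partial}

\begin{document}

\subjclass{57M25, 57M27, 57M50}
\keywords{bridge position, Heegaard splitting, weakly incompressible, sweep-out}

\title{Essential intersections of bridge surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ and $Q$ be c-weakly incompressible bridge surfaces for a link in a closed orientable $3$-manifold, neither of them a twice-punctured sphere. Scharlemann and Tomova proved that either
\begin{itemize}
\item after a proper isotopy $P\cap Q$ is nonempty and each of its curves is essential in both surfaces, or
\item a single Conway sphere decomposes both $P$ and $Q$.
\end{itemize}
We give a short proof, which shows more: the first alternative always holds.
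\end{abstract}

\maketitle

\section{Introduction}

A Heegaard surface of a $3$-manifold $M$ is a {\em bridge surface} for a link $K\subset M$ if it cuts $K$ into boundary parallel arcs. A link can have many bridge surfaces, and the first step in comparing two of them is to make them intersect well. For strongly irreducible Heegaard surfaces this was done by Rubinstein and Scharlemann \cite{RS}, and their method was carried over to links by Kobayashi and Saeki \cite{KS} and by Tomova \cite{To}. Scharlemann and Tomova \cite[Theorem 6.6]{ST} proved the general result for c-weakly incompressible bridge surfaces other than twice-punctured spheres, and used it in \cite{ST2} to classify the bridge surfaces of $2$-bridge knots. Their theorem has two possible outcomes. Either the surfaces can be isotoped to meet in a nonempty family of curves that are essential in both, or they share a Conway decomposing sphere, meet its collar in a prescribed way, and intersect essentially outside the collar.

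Here we prove, under the same hypotheses, that the first outcome can always be achieved (Theorem \ref{thm:main}). This contains the theorem of \cite{ST} and turns out to be easier to prove.

We keep the framework of \cite{RS} and \cite{ST}: label the regions of a graphic, and find either an unlabeled region or a vertex surrounded by four labels. There are two main simplifications. First, we do not build a Conway sphere at such a vertex. We look instead for one more band move, not necessarily visible in the graphic, and use it to produce a similar configuration with fewer curves of intersection. So there are no Conway products to construct and no sphere to prove incompressible. Second, a single one-parameter argument (Lemma \ref{lem:arc}) deals both with disjoint bridge surfaces and with the unknot, without maximal compressions or edge slides.

No result of \cite{ST} is assumed; arguments adapted from that paper are credited where they occur, using the numbering of its arXiv version. Beyond elementary cut and paste we quote only general position for two sweep-outs, the Poincar\'e--Miranda theorem and, for one degenerate case, the uniqueness of the $2$-bridge sphere of the unknot.

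\section{Definitions and notation}

Throughout, $M$ is a closed orientable $3$-manifold and $K\subset M$ is a nonempty link. Every isotopy is {\em proper}, meaning that it is an ambient isotopy carrying $K$ to itself. The points where a surface crosses $K$ are its {\em punctures}, and a {\em (punctured) disk} is a disk with at most one puncture. A simple closed curve in a surface $F$ is {\em inessential} if it bounds a (punctured) disk in $F$, and {\em essential} otherwise. A {\em c-disk} for $F$ is a (punctured) disk $D$ such that $D\cap F=\bdd D$ is essential in $F$. It is a {\em cut-disk} if it has a puncture and a {\em compressing disk} if not.

Let $M=A\cup_P B$ be a Heegaard splitting with $P$ transverse to $K$. Then $P$ is a {\em bridge surface} if each component of $K\cap A$ and $K\cap B$ is an arc (a {\em bridge}) which, together with an arc of $P$, bounds a disk with interior disjoint from $P\cup K$ (a {\em bridge disk}). We call $P$ {\em c-weakly incompressible} if every c-disk in $A$ meets every c-disk in $B$. A closed surface mapped into a handlebody is null-homologous, so it crosses the bridges an even number of times. We refer to this fact as {\em parity}.

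Suppose the bridge surface $P$ is not a twice-punctured sphere. Its number of punctures is positive and even, so if $P$ is a sphere it has at least four. Three consequences will be used freely. An inessential curve bounds only one (punctured) disk in $P$, which we call {\em its disk}. The disks of disjoint curves are nested or disjoint. Finally, the boundary of a twice-punctured disk in $P$ is essential; in particular the frontier of a neighborhood of a bridge disk is a compressing disk.

We write $|Z|$ for the number of components of $Z$.

\section{Bridge disks and disjoint bridge surfaces}

The first two lemmas are standard (cf.\ \cite[Lemmas 3.2 and 5.2]{ST}).

\begin{lemma}\label{lem:parallel}
Suppose $A$ is a handlebody containing a collection of bridges, and $D\subset A$ is a properly embedded (punctured) disk whose boundary bounds a (punctured) disk $D'\subset\bdd A$. Then $D$ is parallel to $D'$, through a ball that misses the bridges or meets them in one unknotted arc from $D$ to $D'$.
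\end{lemma}

\begin{proof}
The sphere $D\cup D'$ bounds a ball, and by parity both disks are punctured or neither is. If both are, take a bridge disk for the bridge through $D$. After surgeries along unpunctured subdisks of $D$, it meets $D$ in a single arc, running from the puncture to $\bdd D$. The triangle cut off by this arc shows that the strand in the ball is unknotted.
\end{proof}

Let $P$ be a bridge surface and $F$ another surface. Suppose that a circle $c$ of $F\cap P$ bounds (punctured) disks $D^F\subset F$ and $D^P\subset P$, and that the interior of $D^P$ misses $F$. The {\em swap} at $c$ replaces $D^F$ by $D^P$ and pushes the new disk off $P$. It deletes from $F\cap P$ exactly the circles that lie in $D^F$.

\begin{lemma}\label{lem:swap}
If $F$ is a bridge surface, a swap is realized by an isotopy that fixes $F$ away from $D^F$. For any $F$, if all circles of $D^F\cap P$ are inessential in $P$, then $D^F$ and $D^P$ have the same number of punctures.
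\end{lemma}

\begin{proof}
The first statement is Lemma \ref{lem:parallel} applied to $D^P$. For the second, every loop in $M$ can be homotoped into $P$, and then off the disks bounded by the circles of $D^F\cap P$. So the sphere $D^F\cup D^P$ separates $M$ and has an even number of punctures.
\end{proof}

Define a {\em rough} c-disk or bridge disk for $P$ just as an ordinary one, except that its interior may cross $P$ in circles that are inessential in $P$. Its {\em side} is the side of $P$ on which it lies near its boundary. The disks of these circles miss that boundary, which meets $P$ in an essential curve or in an arc joining two punctures. So repeated swaps, at circles innermost in $P$, turn a rough disk into an ordinary one with the same boundary and side.

The next proof combines the familiar argument with upper and lower disks (\cite{Ga}, \cite[Lemma 5.1]{ST}) with a way of handling cut-disks taken from \cite[Lemma 3.6]{ST}.

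\begin{lemma}\label{lem:arc}
Suppose $M=A\cup_P B$, where $P$ is a c-weakly incompressible bridge surface and not a twice-punctured sphere. Let $\Delta$ be a disk bounded by two arcs $\kappa$ and $\delta$, where $\kappa=\Delta\cap K$ meets $P$ and $\delta$ lies in the interior of $B$. If some c-disk $D\subset B$ misses $\delta$, then $P$ is a four-punctured sphere and $K$ is the unknot in $S^3$.
\end{lemma}

\begin{proof}
We leave $\Delta$ in place and move $P$ by isotopies fixed near $\delta$. When $P$ is transverse to $\Delta$, the intersection consists of circles and at least one arc, and all arcs end on $\kappa$. Consider the subdisks of $\Delta-\delta$ cut off by an arc, or by a circle that is essential in $P$, and call a minimal one an {\em end disk}. An end disk is a rough bridge disk or a rough compressing disk. By c-weak incompressibility, if its boundary misses the boundary of a c-disk, the two disks have the same side.

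\medskip
{\bf Claim: Some isotopy of $P$ produces an end disk on the $A$ side, and some isotopy produces one on the $B$ side.}

Shrink a compressing disk in $A$ toward a point not on $\Delta$, dragging $P$ along, until it misses $\Delta$. Then every end disk is on the $A$ side. The same method applies to $D$, unless $D$ has a puncture on $\kappa$. In that case shrink $D$ toward its puncture, until $D\cap\Delta$ is a single arc $g$ from $\kappa$ to a point $p\in\bdd D$. Suppose no end disk is on the $B$ side. Then each end disk has $p$ on its boundary, so there is only one. Call it $E$.

If $E$ is cut off by a circle, that circle bounds a disk in $A-K$ and crosses $\bdd D$ once. Band two copies of this disk together along $\bdd D$. The result misses $D$, and it is a compressing disk, because its boundary cuts off from $P$ a one-holed torus containing none of the punctures. This is a contradiction.

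If $E$ is cut off by an arc $\alpha$, then $g$ lies outside $E$. The arc $g$, one half of $\alpha$ and a subarc of $\kappa$ bound a triangle $E'\subset\Delta-\delta$ adjacent to $E$. As there is no second end disk, the interior of $E'$ meets $P$ only in inessential circles, and their disks miss $\alpha\cup\bdd D$. After swaps, then, $E$ is a bridge disk in $A$, while $E'$ lies in $B$ and meets $D$ only in $g$. The frontier in $B$ of a neighborhood of $D\cup E'$ consists of a copy of $D$ and an unpunctured disk $D'$ that misses $\alpha$. If $\bdd D'$ were inessential, its disk would be unpunctured by parity, and $\bdd D$ would be inessential. So $D'$ is a compressing disk in $B$ disjoint from $E$. This contradiction proves the claim.

\medskip
Join the two placements of $P$ by a generic isotopy. End disks on opposite sides then occur either simultaneously, or just before and just after a single tangency of $P$ with the interior of $\Delta$. The intersections before and after a tangency can be seen on one copy of $P$, by pushing $\Delta$ slightly to its two sides rel $\kappa$. So in either case we obtain bridge or compressing disks $E_A\subset A$ and $E_B\subset B$ that meet at most in punctures.

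They cannot be disjoint, so both are bridge disks. Their bridges are different subarcs of the arc $\kappa$, so they share exactly one endpoint. A neighborhood $N$ of $E_A\cup E_B$ is therefore a ball that meets $K$ in an unknotted arc and $P$ in a thrice-punctured disk. The curve $P\cap\bdd N$ bounds the once-punctured disks $A\cap\bdd N$ and $B\cap\bdd N$, so it must be inessential. Hence $P$ is a four-punctured sphere. By Lemma \ref{lem:parallel}, applied in $A$ and in $B$, the complement of $N$ is also a ball meeting $K$ in an unknotted arc.
\end{proof}

\begin{cor}\label{cor:disjoint}
Let $P$ be as in Lemma \ref{lem:arc}.
\begin{enumerate}
\item If $K$ is the unknot in $S^3$, then $P$ is a four-punctured sphere.
\item Otherwise, a bridge surface $Q$ that lies in the interior of $B$ meets every c-disk for $P$ in $B$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), obtain $\Delta$ from a disk spanning $K$ by trimming off a small half-disk near an interior point of $K\cap B$. The new boundary arc $\delta$ can be taken to miss a given compressing disk in $B$. For (2), let $\Delta$ be a bridge disk for $Q$ whose bridge meets $P$, so that $\delta\subset Q$.
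\end{proof}

{\bf Remark:} Case (1) does occur, since disjoint essential curves in a four-punctured sphere are parallel. It should be added as an exception to \cite[Lemma 5.1]{ST}.

\section{Labels and sweep-outs}

Until Theorem \ref{thm:main} we assume that $M=A\cup_P B=X\cup_Q Y$, that $P$ and $Q$ are c-weakly incompressible bridge surfaces, that neither is a twice-punctured sphere, and that $K$ is not the unknot in $S^3$.

A {\em position} is a placement of $P$ and $Q$, each moved by an isotopy, in which they are transverse and have no puncture in common. Its {\em curves} are the components of $P\cap Q$. A position is {\em null} if every curve is inessential in both surfaces. In a null position exactly one component of $Q-P$ contains essential curves of $Q$, namely the one outside the disks of all the curves. Call it the {\em main part} of $Q$.

Our labels are a variant of those in \cite{RS} and \cite{ST}. Give a position the label $A$ if
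\begin{itemize}
\item some curve is inessential in $Q$ and bounds a c-disk for $P$ in $A$, or
\item the position is null and the main part of $Q$ lies in $B$.
\end{itemize}
The labels $B$, $X$ and $Y$ are defined symmetrically, and the lemmas below will also be used in their symmetric forms. We say that $A$ is {\em opposite} to $B$, and $X$ to $Y$. Note that a null position has two labels, one from each pair.

\begin{lemma}\label{lem:labels}
\begin{enumerate}
\item If some curve is essential in $P$ and inessential in $Q$, the position has exactly one of the labels $A,B$, and $Q$ contains a rough c-disk for $P$ on that side.
\item If a position has no label, then $Q$ can be isotoped so that $P\cap Q$ is nonempty and every curve is essential in both surfaces.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Among such curves, one that is innermost in $Q$ bounds a rough c-disk in $Q$, and so gives a label. The curves are disjoint, so they cannot bound c-disks on both sides of $P$.

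(2) By (1), a curve that is inessential in either surface is inessential in both. Remove all such curves by swaps. No essential curve is lost, and there is one, since the position is not null.
\end{proof}

\begin{lemma}\label{lem:exclude}
If $P$ has a rough c-disk $D$ on the $B$ side that is disjoint from $Q$, the position does not have label $A$.
\end{lemma}

\begin{proof}
The curves miss $\bdd D$, so none bounds a c-disk in $A$. Suppose the position is null, with the main part of $Q$ in $B$. Apply swaps to $Q\cup D$, always at a circle innermost in $P$, until it meets $P$ only in $\bdd D$. By Lemma \ref{lem:swap} the result is a bridge surface in the interior of $B$ and a c-disk in $B$ disjoint from it. This contradicts Corollary \ref{cor:disjoint}.
\end{proof}

A {\em bigon} for a position $\Omega$ is a disk $w\subset M-K$, with interior disjoint from $P\cup Q$, that is bounded by an arc of $P$ and an arc of $Q$, each meeting the curves only at its ends. These are its {\em $P$-arc} and {\em $Q$-arc}. Pushing $Q$ across $w$ (or, equivalently up to isotopy, pushing $P$) gives a position $\Omega_w$. In each surface the curves change by band surgery along the arc of $w$, so two curves merge or one splits in two. The move is undone by the move along a dual bigon. Moves along disjoint bigons commute, and we write $\Omega_{uv}$, $\Omega_{uvw}$ for their results.

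\begin{lemma}\label{lem:adjacent}
No label of $\Omega$ is opposite to a label of $\Omega_w$.
\end{lemma}

\begin{proof}
By symmetry consider the labels $A$ and $B$. A slight push makes the old and new copies of $Q$ disjoint. So if either position is not null, Lemmas \ref{lem:labels} and \ref{lem:exclude} apply.

Suppose both are null. A neighborhood in $Q$ of the $Q$-arc and the curves it touches is a pair of pants with three inessential boundary curves. As $Q$ is not a sphere with at most three punctures, the disk of one of them contains the pants. So some essential curve of $Q$ misses both $P$ and $w$. It lies in the main part, on the same side of $P$, before and after the move.
\end{proof}

\begin{defin}
A {\em square} $(\Omega;u,v)$ is a position with two disjoint bigons such that all four labels occur among its {\em corners} $\Omega,\Omega_u,\Omega_{uv},\Omega_v$. Its {\em size} is the largest number of curves at a corner.
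\end{defin}

\begin{prop}\label{prop:exists}
If every position has a label, there is a square.
\end{prop}

\begin{proof}
A {\em spine} for $A$ and its bridges is a spine of the handlebody together with an edge running to each bridge. The complement of spines for $A$ and $B$ is swept out by copies $P_s$, $0<s<1$, of $P$, with $A$ shrinking to its spine as $s\to0$. Similarly sweep out by copies $Q_t$ of $Q$, with $X$ shrinking to its spine as $t\to0$.

We use the standard description of two sweep-outs in general position (\cite{RS}, \cite{KS}, \cite{To}; see also \cite[Section 2]{JT}). The points $(s,t)\in(0,1)^2$ at which $(P_s,Q_t)$ is not a position form a graph, the {\em graphic}. Along an edge there is a single event: a center tangency, a saddle tangency, or a transverse intersection of the surfaces at a point of $K$. A vertex either has valence two, or is a crossing of two edges, where two events occur at different points of $M$. Label each complementary region by the labels of its positions.

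Crossing a center edge creates or deletes a small curve that is inessential in both surfaces, and changes no label. Crossing a saddle edge is a bigon move. Crossing an edge of the third kind slides a curve over a puncture, and this can be done in two steps. First push a small punctured disk of $Q$ along $K$ through $P$, which creates a small curve and changes no label. Then merge this curve with the given one by a bigon move. So by Lemma \ref{lem:adjacent}, adjacent regions never have opposite labels.

On an edge of the spine of $A$ that runs to a bridge, choose two points at different $t$-levels. For all small $s$, the meridian disks of $P_s$ at these points are compressing disks, and no $Q_t$ meets both. By Lemma \ref{lem:exclude} the label $B$ does not occur there. By symmetry there is an $\epsilon>0$ such that $B,A,Y,X$ do not occur within $2\epsilon$ of the sides $s=0$, $s=1$, $t=0$, $t=1$ respectively.

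Fix $0<\eta<\epsilon$. For $q\in[\epsilon,1-\epsilon]^2$ and a label $L$, let $\rho_L(q)$ be the area of the part of the $\eta$-disk about $q$ that is labeled $L$. The Poincar\'e--Miranda theorem \cite{Mi} says that two continuous functions on a rectangle have a common zero if the first is $\ge0$ on the left side and $\le0$ on the right, and the second is $\ge0$ on the bottom and $\le0$ on the top. So $\rho_A=\rho_B$ and $\rho_X=\rho_Y$ at some $q$. Some label occurs in the disk about $q$, hence so does its opposite. A generic path in the disk from one to the other passes through a region with neither. That region supplies a third label, and so all four occur in the disk.

Letting $\eta\to0$, we find a point at which all four labels accumulate. It must be a crossing, and neither event there can be a center, since otherwise opposite labels would be adjacent. The two events take place in disjoint balls. After inserting a small curve at each event of the third kind, they give the two bigons of a square.
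\end{proof}

\section{Squares with four labels}

Up to the end of Proposition \ref{prop:none} we assume that {\em every position has a label}, and we show that there is no square.

In a square, Lemma \ref{lem:adjacent} puts opposite labels at diagonally opposite corners. Since every corner is labeled, each has exactly one label, and so none is null. Using dual bigons, any corner can serve as the base $\Omega$. If we choose a corner with the most curves, then each of $u$ and $v$ joins two different curves. The resulting picture is essentially the one reached in the proof of \cite[Lemma 6.4]{ST}; allowing $c_u=c_v$ below lets us treat its cases together.

\begin{lemma}\label{lem:normal}
Suppose $(\Omega;u,v)$ is a square in which each of $u,v$ joins two different curves. Name the surfaces and their sides so that $\Omega,\Omega_u,\Omega_{uv},\Omega_v$ have labels $A,X,B,Y$ respectively. Then the curves of $\Omega$ that are inessential in $P$ can be removed by swaps of $Q$, leaving a square with the following properties.
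\begin{itemize}
\item[(a)] A component $D$ of $Q\cap A$ is a cut-disk for $P$. The bigons $u,v$ lie in $B$ and join $\gamma=\bdd D$ to curves $c_u,c_v$, possibly equal to each other.
\item[(b)] The closures $R_u,R_v$ of the two components of $P-Q$ adjacent to $\gamma$ are once-punctured annuli, spanned by the $P$-arcs of $u$ and $v$ respectively. Put $V=R_u\cup R_v$.
\item[(c)] Every curve is essential in $P$, and every curve except $\gamma$ is essential in $Q$. Hence every component of $Q\cap B$ contains an essential curve of $Q$.
\item[(d)] No c-disk for $Q$ has its boundary in $Q\cap A$, and no c-disk for $P$ has its boundary in $P-V$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D\subset Q$ be a rough c-disk on the $A$ side, with boundary $\gamma$. Let $x,\beta,y$ be curves of $\Omega_u,\Omega_{uv},\Omega_v$ that give the labels $X,B,Y$. None of these is a curve of $\Omega$, whose only label is $A$, so each is created by the band surgeries. Since $\gamma$ cannot be pushed off $\beta$ in $P$, the $P$-arcs of $u$ and $v$ abut $\gamma$ from opposite sides. Let $c_u,c_v$ be the curves at their other ends. Then $x$ is the band sum of $\gamma$ and $c_u$, and $y$ is the band sum of $\gamma$ and $c_v$.

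In $Q$ the curves $x$ and $y$ are essential, so the $Q$-arcs lie outside $D$. Thus $u,v\subset B$, and $x,y$ can be pushed into the interior of $Q\cap B$. They bound c-disks on opposite sides of $Q$, and this gives the first half of (d). It follows that $D$ has a puncture, for otherwise $x$ would be isotopic in $Q$ to $c_u\subset Q\cap A$.

In $P$ the curve $x$ is inessential and $\gamma$ is not. So $\gamma$ and $c_u$ cobound an annulus $R_u$ with at most one puncture, made of the disk of $x$ and a band along the $P$-arc of $u$. There is a similar annulus $R_v$ on the other side of $\gamma$. If $c_u$ were inessential in $P$, then $\gamma$ would bound a disk in $P$ with at most two punctures. By parity it would have exactly one, since $\gamma$ bounds a cut-disk, and $\gamma$ would be inessential. So $c_u$, and likewise $c_v$, is essential in $P$.

A curve of $\Omega$ that is inessential in $P$ is inessential in $Q$, by Lemma \ref{lem:labels}. In each surface its disk misses the connected graph formed by $\gamma,c_u,c_v$ and the arcs of $u,v$, because a neighborhood of this graph contains an essential curve. So a swap at an innermost such curve can be made at all four corners without affecting $\gamma,x,\beta,y$. Remove all such curves in this way. Then (a) holds and the interiors of $R_u,R_v$ miss $Q$. Both $\gamma$ and $\beta$ lie in $V$, which gives the second half of (d).

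If $c_u\ne c_v$, these curves can be pushed out of $V$, so by (d) neither is parallel to $\gamma$, and both annuli are punctured. If $c_u=c_v$, then $V=P$, and both annuli are punctured because $P$ has at least two punctures. This proves (b).

A curve other than $\gamma,c_u,c_v$ survives in $\Omega_u$, whose only label is $X$, so it is essential in $Q$. If $c_u$ were inessential in $Q$, its disk could not contain $x$, and so would be a component of $Q\cap A$. It forms a sphere with $R_u$ and $D$, so by parity it would be unpunctured. But then $x$ would be isotopic to $\gamma$ in $Q$, hence inessential. The same applies to $c_v$, proving (c).
\end{proof}

Call a square with these properties {\em normal}, and keep the notation $x,y$ of the proof. Its size is the number of curves of $\Omega$. Let $F_u,F_v$ be the components of $Q\cap A$ containing $c_u,c_v$. A {\em $\bdd$-parallel annulus} will mean an annulus in $A$ that is parallel into $P$ through a solid torus disjoint from $K$. A bigon in $A$ is {\em essential} if its $Q$-arc cuts no unpunctured disk off $Q\cap A$. We record two further properties of normal squares.

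\begin{itemize}
\item[(e)] {\em $Q\cap A$ is incompressible in $A-K$. Hence the $P$-arc of an essential bigon cuts no unpunctured disk off $P-Q$.}

Indeed, if an unpunctured disk meets $Q$ only in its boundary, a curve in $Q\cap A$, then by (d) and parity that curve bounds an unpunctured disk in $Q$. By (c) this disk lies in $Q\cap A$. For the second statement, apply this to the union of the bigon and the disk cut off by its $P$-arc.

\item[(f)] {\em After a move along a bigon in $A$, any curve that is inessential in $Q$ bounds a (punctured) disk component of $Q\cap A$.}

Indeed, the move only adds a band to $Q\cap B$, so by (c) no component of $Q\cap B$ can lie in a (punctured) disk of $Q$.
\end{itemize}

The key step is to see what a third bigon does to a square. Case 1 below is a version of the isotopy across a puncture at the end of the proof of \cite[Lemma 6.4]{ST}.

\begin{lemma}\label{lem:third}
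Suppose $(\Omega;u,v)$ is a normal square and $w\subset A$ is an essential bigon that touches $c_u$. Then $F_u$ is a $\bdd$-parallel annulus, and there is a square of smaller size.
\end{lemma}

\begin{proof}
Let $\alpha$ be the $P$-arc of $w$. The $Q$-arc lies in $F_u$, so $w$ does not touch $\gamma$.

\medskip
{\bf Case 1: $\alpha$ lies in $V$.}

We will find an unlabeled position, so that this case does not arise. By symmetry if $c_u=c_v$, we may assume $\alpha\subset R_u$. By (e), $\alpha$ cuts a once-punctured disk off $R_u$. Slide $w$ until this disk is a thin neighborhood of an arc from $c_u$ to the puncture that misses $u$ and $v$. The move along $w$ splits $c_u$ into a curve $c''$ encircling the puncture, which touches neither $u$ nor $v$, and a curve $c'$ parallel to $\gamma$ in $P$.

Each of $c',c''$ bounds a once-punctured disk with interior disjoint from $Q$; for $c'$, use the annulus between $c'$ and $\gamma$ together with a push-off of $D$. Both curves come from $F_u$, so by (d), (f) and parity both bound once-punctured disk components of $Q\cap A$. In particular a band sum of $\gamma$ and $c'$ along $u$ or $v$ bounds a twice-punctured disk in $Q$, and so is essential there.

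Suppose $c_u=c_v$. The only curves of $\Omega_{vw}$ are $c''$, which is inessential in both surfaces, and the band sum of $\gamma$ and $c'$ along $v$, which bounds a twice-punctured disk in each. So $\Omega_{vw}$ has no label.

Suppose $c_u\ne c_v$. Then $\Omega_{vw}$ has label $A$, from $c'$, and label $Y$, from $y$. The band sum of $\gamma$ and $c'$ along $u$ is inessential in $P$, so $\Omega_{uw}$ has label $X$ or $Y$; it is one move from $\Omega_u$, so the label is $X$. Finally $\Omega_{uv}$ has label $B$. All three positions are one move from $\Omega_{uvw}$, which by Lemma \ref{lem:adjacent} can have no label.

\medskip
{\bf Case 2: $\alpha$ lies outside $V$.}

Then $c_u\ne c_v$. Since $R_u$ and $R_v$ are on opposite sides of $Q$, the arc $\alpha$ does not end on $c_v$. By general position $w$ misses $u$ and $v$. Let $c'$ be the curve of $\Omega_w$ that $u$ joins to $\gamma$, and let $x'$ be the resulting band sum, a curve of $\Omega_{uw}$. Every other curve of $\Omega_{uw}$ is isotopic in $P$ into $P-V$, and in $Q$ into the original $Q\cap A$, so by (d) it gives no label. As $\Omega_{uw}$ has a label, $x'$ is inessential in $P$ or in $Q$.

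In $P$, one side of $x'$ contains a copy of the essential curve $\gamma$. The other side contains $\alpha$ and the once-punctured disk of $x$. If that side were a (punctured) disk, it would have no further puncture. Then $\alpha$ would either end on a curve of $\Omega$ that is inessential in $P$, or cut off an unpunctured disk. These are excluded by (c) and (e).

So $x'$ is inessential in $Q$. Its $B$ side contains a copy of the essential curve $x$. Its disk is therefore on the $A$ side, and consists of $D$, a band, and an unpunctured disk bounded by $c'$. By (f), this last disk is a component of $F_u$ cut along the $Q$-arc of $w$. Since $w$ is essential, $F_u$ is an unpunctured annulus spanned by that arc. By (d) and parity, $c'$ also bounds an unpunctured disk in $P$. This disk does not contain $c_u$, so together with a band along $\alpha$ it forms an annulus bounded by $\bdd F_u$. The two disks bounded by $c'$ are parallel by Lemma \ref{lem:parallel}, and undoing the move shows that $F_u$ is $\bdd$-parallel.

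Band sum with $c'$ changes no isotopy class in either surface. So $\Omega_{uw}$ has a curve isotopic to $\gamma$ in both surfaces, and $\Omega_{uvw}$ has one isotopic to $y$. Thus
$$\Omega_u,\quad \Omega_{uv},\quad \Omega_{uvw},\quad \Omega_{uw}$$
have labels $X,B,Y,A$, and $(\Omega_u;v,w)$ is a square. The three moves merge four different curves of $\Omega$ into one, so each corner of the new square has fewer curves than $\Omega$.
\end{proof}

It remains to find the third bigon.

\begin{prop}\label{prop:none}
If every position has a label, there is no square.
\end{prop}

\begin{proof}
Suppose there is one. Call a normal square {\em taut} if neither $F_u$ nor $F_v$ is a $\bdd$-parallel annulus.

\medskip
{\bf Claim 1: There is a taut square.}

Take a square of least size. By Lemma \ref{lem:normal} we may assume it is normal. Suppose $F_u$, say, is parallel to an annulus $T\subset P$ through a solid torus $U$. Since $T$ has no puncture, its interior misses $V$. Push any other components of $Q\cap A$ that lie in $U$ across $T$ into $B$. This only deletes curves from the interior of $T$, so it leaves a normal square. Now a meridian disk of $U$ is an essential bigon touching $c_u$, and Lemma \ref{lem:third} gives a smaller square. This proves the claim.

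\medskip
Choose a taut square and a compressing disk $E\subset A$ for $P$, transverse to $Q$, so that $|E\cap Q|$ is as small as possible.

\medskip
{\bf Claim 2: $E\cap Q$ is a nonempty collection of arcs, none of which cuts an unpunctured disk off $Q\cap A$.}

Circles could be removed by (e). If an arc cut off an unpunctured disk, surgery along an outermost such disk would divide $E$ into two disks, each meeting $Q$ less, and at least one would be a compressing disk. If $E$ missed $Q$, then by (d) its boundary would lie in $R_u$ or $R_v$, and so be parallel there to $\gamma$, $c_u$ or $c_v$. That curve would then bound an unpunctured disk in $A$ with interior disjoint from $Q$, contrary to (e). This proves the claim.

\medskip
An outermost arc of $E\cap Q$ therefore cuts from $E$ an essential bigon $z$. It does not touch $\gamma$, since every arc in $D$ cuts off an unpunctured disk. It does not touch $c_u$ or $c_v$, by Lemma \ref{lem:third} and tautness. So $z$ misses $V$, $u$ and $v$, the curves that give the four labels are unaffected by the move along $z$, and $(\Omega_z;u,v)$ is a square. Make it normal by the swaps of Lemma \ref{lem:normal}. By (f), these merely delete (punctured) disk components of $Q\cap A$. Since $|E\cap Q|$ has decreased, the new square is not taut.

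We may thus assume that cutting $F_u$ along the $Q$-arc of $z$ leaves a $\bdd$-parallel annulus $F'$ containing $c_u$. Let $c$ be its other boundary curve, and let $U$ be the solid torus through which it is parallel to an annulus $T\subset P$. The position $\Omega$ is recovered from $\Omega_z$ by the move dual to $z$. This adds to $Q\cap A$ a band running close to an arc $\alpha^*\subset P$, which has an end on $c$ and no end on $c_u$.

\medskip
{\bf Claim 3: $\alpha^*$ lies outside $T$.}

Otherwise it lies in the unpunctured annulus $T$. If its other end were on $c$ or on a curve parallel to $c$, surgery along $\alpha^*$ would give a curve of $\Omega$ that is inessential in $P$, contrary to (c). If its other end were on a curve bounding a disk in $T$, that disk would be cut off by the $P$-arc of $z$, contrary to (e). This proves the claim.

\medskip
The band is therefore attached outside $U$, and in the original position $\Omega$ the surface $F_u$ misses the interior of $U$. Push any other components of $Q\cap A$ out of $U$, as in Claim 1. This leaves a normal square with the same $F_u$. A meridian disk of $U$ away from the band is now a bigon joining $c_u$ to a different curve, so it is essential. By Lemma \ref{lem:third}, $F_u$ is a $\bdd$-parallel annulus, contradicting tautness.
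\end{proof}

We now drop the standing assumptions and assemble the result.

\begin{thm}\label{thm:main}
Let $K$ be a link in a closed orientable $3$-manifold $M$, and let $P$ and $Q$ be c-weakly incompressible bridge surfaces for $K$, neither of them a twice-punctured sphere. Then, after a proper isotopy of $P$, the intersection $P\cap Q$ is a nonempty collection of curves, each essential in both surfaces.
\end{thm}

\begin{proof}
Suppose $K$ is not the unknot in $S^3$. By Propositions \ref{prop:exists} and \ref{prop:none}, some position has no label, and Lemma \ref{lem:labels} turns it into a position of the required kind. An ambient isotopy then returns $Q$ to its original place.

If $K$ is the unknot in $S^3$, then $P$ and $Q$ are $2$-bridge spheres by Corollary \ref{cor:disjoint}. By a theorem of Otal \cite{Ot}, two bridge spheres for the unknot with the same number of bridges are properly isotopic, so we may take $P=Q$. Choose an essential curve in $P$, and push the two disks it bounds to opposite sides of $Q$.
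\end{proof}

\begin{cor}
The first alternative of \cite[Theorem 6.6]{ST} always holds. In particular, \cite[Corollary 6.7]{ST} remains true without its hypothesis on incompressible Conway spheres. \qed
\end{cor}

\end{document}
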